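\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dH}{\mathbb{D}H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\To}{\longrightarrow}

\title{Derived universal Massey products as first obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

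\begin{abstract}
We give a short proof of Muro's theorem that the derived universal Massey
product of a differential graded operadic algebra over a commutative ring is
well defined and natural. We identify this class with the first obstruction to
lifting a resolution of the homology algebra to an $\infty$-morphism. The
argument uses neither model structures nor any existence or comparison theorem
for minimal models.
\end{abstract}

\subjclass[2020]{18M70, 55S20, 13D03, 16E40}
\keywords{Operad, Massey product, obstruction, formality, bar construction,
minimal model}

\maketitle

\tableofcontents

\section*{Introduction}

The triple Massey product in the homology of a differential graded associative
algebra $A$ is a partially defined, multivalued operation. Over a field, all its
instances are governed by one Hochschild class, that of the ternary operation of
a minimal $A$-infinity model of $A$. This \emph{universal Massey product} is due
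to Kadeishvili \cite{Kad88}, and Benson, Krause, and Schwede \cite{BKS} made a
detailed study of it. Dimitrova \cite{Dim} constructed it for algebras over an
operad $\cO$, and Muro \cite{MurA} related her class to operadic Massey
products.

Over a commutative ring, a minimal model must be built on a projective
resolution of $H_*(A)$. Such models were introduced by Sagave \cite{Sag} for
associative algebras and by Maes and Muro \cite{MM} for algebras over Koszul
operads. Amending and extending a construction of Sagave, Muro \cite{Mur}
extracts from a minimal model a cochain $m$. His main theorem
\cite[Theorem 4.3]{Mur} says that $m$ is a cocycle, and that its class
\[\gamma^{\cO}_A\in\dH^{2,-1}_{\cO}(H_*(A),H_*(A))\]
in derived operadic cohomology is independent of the model and natural in $A$
and $\cO$. The proof connects any two minimal models through a preferred one and
then checks cochain identities one weight at a time. The connecting morphisms
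come from \cite[Theorem 7.25 and Proposition 7.26]{MM}, which rest on a
semi-model category of algebras in bicomplexes, Koszul duality for an auxiliary
operad, homotopy transfer, and a bar-cobar adjunction.

In this paper we prove the same theorem, under the same hypotheses, without
constructing any morphism between minimal models. Take a $\kk$-projective
resolution $\rho\colon P\to H_*(A)$ and try to lift $\rho$ to an
$\infty$-morphism $P\leadsto A$. Projectivity gives the first two stages, and
the next stage meets an obstruction. One identity shows that the obstruction is
a cocycle, and tensoring $A$ with an interval shows that its class involves no
choices. Naturality is then immediate, since lifts can be composed with
morphisms. Finally, a minimal model \emph{is} one of these lifts, and its
obstruction is exactly $m$.

The methods are classical. Over a field, our obstruction is the step that
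produces $m_3$ in Kadeishvili's induction \cite{Kad80}, and its invariance for
associative algebras is checked directly in \cite[\S5]{BKS}, which is the
closest precedent for our argument; see also \cite[\S2.2]{BD} for hereditary
rings. Obstruction theory on a bigraded resolution of the homology goes back to
Halperin and Stasheff \cite{HS}, and the resolutions we use are Tate's
\cite{Tate}. A different approach to such classes is through crossed extensions,
see \cite{BM} for Hochschild cohomology, \cite{BP} for Shukla cohomology, and
\cite{BMR,LRW} for operads. Our contribution is to run the direct argument on
the operadic bar construction of a resolution, where it replaces the comparison
theory of derived minimal models.

We fix notation and prove the basic identity in \S\ref{sec:cochains}. In
\S\ref{sec:cohomology} we set up, with proofs, the cohomology groups needed to
state the theorem. The obstruction is constructed in \S\ref{sec:obstruction} and
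the theorem is deduced in \S\ref{sec:main}. In \S\ref{sec:massey} we show that
every representative of $\gamma_A^{\cO}$ computes Massey products. We borrow
definitions from \cite{Mur,MurA,MM}, but none of their results.

Our standing assumptions are those of \cite{Mur}. The ground ring $\kk$ is
commutative, and $\cO$ is a graded quadratic Koszul operad \cite{Fre04} with
generators $E$, $E(0)=0$, and relations $R$. Its Koszul dual cooperad is denoted
by $\cC$, so the weight $0$, $1$, and $2$ parts of $\cC$ are the unit, $sE$, and
$s^2R$. Both $\cO$ and $\cC$ are $\kk$-projective. Either $\Q\subset\kk$, or
$\cO$ and its presentation are obtained by symmetrizing non-symmetric ones. In
both cases, if $\cS$ is $\cO$ or a weight component $\cC^{(n)}$, then
$\cS(V)=\bigoplus_r\cS(r)\otimes_{\Sy_r}V^{\otimes r}$ is a natural retract of
$\bigoplus_r\cS(r)\otimes V^{\otimes r}$. Hence
\begin{equation}\label{schur}\tag{$*$}
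V\mapsto\cS(V)\text{ preserves projective modules and chain homotopy equivalences.}
\end{equation}
By an \emph{algebra} we mean a differential graded $\cO$-algebra, and
\emph{projective} always means $\kk$-projective. Differentials of algebras have
degree $-1$, and $[z]$ is the class of a cycle $z$.

\section{Operadic cochains}\label{sec:cochains}

This section recalls the coalgebraic description of homotopy algebras and
operadic cochains. References are \cite[\S\S10.1, 10.2, 11.2, 12.4]{LV} and, for
arbitrary ground rings, \cite{Fre09}.

The cofree conilpotent coalgebra $\cC(V)$ on a graded module $V$ comes with a
decomposition $\Delta\colon\cC(V)\to\cC(\cC(V))$ and a projection
$\pi\colon\cC(V)\to V$ onto its weight $0$ part, and $\cC(\pi)\Delta=\id$. For
maps $f,\psi\colon U\to V$ with $\abs{f}=0$, put
\[\cC(f;\psi)(\nu;x_1,\dots,x_r)=\sum_{i=1}^r
(-1)^{\abs{\psi}(\abs{\nu}+\abs{x_1}+\cdots+\abs{x_{i-1}})}
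(\nu;fx_1,\dots,\psi x_i,\dots,fx_r).\]
A degree $0$ map $f\colon\cC(U)\to V$ extends to a coalgebra morphism
$\tilde f=\cC(f)\Delta$, and a map $b\colon\cC(V)\to V$ extends to a
coderivation $\hat b=\cC(\pi;b)\Delta$. That is,
\[\pi\tilde f=f,\qquad\Delta\tilde f=\cC(\tilde f)\Delta,\qquad
\pi\hat b=b,\qquad\Delta\hat b=\cC(\id;\hat b)\Delta.\]

A \emph{homotopy algebra} is a pair $(V,b)$ with $\abs{b}=-1$ and $b\hat b=0$,
or equivalently $\hat b^2=0$. An \emph{$\infty$-morphism} $(U,b)\leadsto(V,b')$
is a degree $0$ map $f\colon\cC(U)\to V$ with $b'\tilde f=f\hat b$. An algebra
$A$ amounts to a homotopy algebra whose structure map $b_A$ vanishes in weights
$\geq2$, through the formulas
\[b_A(x)=dx,\qquad b_A(s\mu;x_1,\dots,x_r)=\mu(x_1,\dots,x_r),\qquad\mu\in E(r).\]
Its \emph{bar construction} $BA$ is $\cC(A)$ with the differential
$\partial=\hat b_A$.

Let $P$ and $A$ be algebras. For $x\in BP$, we write the component of $\Delta x$
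in $sE(BP)$ as
\begin{equation}\label{sweedler}
\sum_{(x)}(s\mu;x_1,\dots,x_r),\qquad x_i\in BP.
\end{equation}
Given maps $f,\psi\colon BP\to A$ with $\abs{f}=0$, we set
\[(f\star\psi)(x)=\sum_{(x)}\sum_{i=1}^r\pm\mu(fx_1,\dots,\psi x_i,\dots,fx_r),\]
with the sign from $\cC(f;\psi)$ for $\nu=s\mu$. Thus
$b_A\cC(f;\psi)\Delta=d\psi+f\star\psi$.

\begin{definition}
The \emph{curvature} of a degree $0$ map $f\colon BP\to A$ is the degree $-1$
map $\theta_f=b_A\tilde f-f\partial$. Explicitly,
\begin{equation}\label{curvature}
\theta_f(x)=df(x)+\sum_{(x)}\mu(fx_1,\dots,fx_r)-f(\partial x).
\end{equation}
\end{definition}

So $f$ is an $\infty$-morphism if and only if $\theta_f=0$. In general, the
curvature satisfies the usual Bianchi identity.

\begin{lemma}\label{bianchi}
For any $f$ we have $d\theta_f+f\star\theta_f+\theta_f\partial=0$.
\end{lemma}

\begin{proof}
Put $\Theta=\partial\tilde f-\tilde f\partial$, so that $\pi\Theta=\theta_f$.
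Since $\tilde f$ is a coalgebra morphism and both differentials are
coderivations, $\Delta\Theta=\cC(\tilde f;\Theta)\Delta$. Applying $\cC(\pi)$
gives $\Theta=\cC(f;\theta_f)\Delta$. Now $\partial\Theta+\Theta\partial=0$
because $\partial^2=0$, and applying $\pi$ gives
$b_A\cC(f;\theta_f)\Delta+\theta_f\partial=0$.
\end{proof}

\begin{definition}
Let $H$ be an algebra and $M$ an $H$-module, both with trivial differential. Let
$\rho\colon P\to H$ be a morphism, extended to $BP$ by zero in positive weights.
The \emph{operadic cochains} of $P$ with coefficients in $M$ are the homogeneous
maps $\psi\colon BP\to M$, with differential
\begin{equation}\label{differential}
\delta\psi=\rho\star\psi-(-1)^{\abs{\psi}}\psi\partial.
\end{equation}
Here $\star$ is formed with the action of $H$ on $M$.
\end{definition}

Expanding \eqref{differential} on $(\nu;x_1,\dots,x_r)$ gives the formula of
\cite[\S1]{Mur}.

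\section{Cohomology of graded algebras}\label{sec:cohomology}

We now define the bigraded derived cohomology of an algebra with trivial
differential. The material is standard, and proofs are included to keep the
paper self-contained.

A \emph{bigraded algebra} is an algebra with a splitting
$P_n=\bigoplus_{p+q=n}P_{p,q}$, $p\geq0$, such that the \emph{horizontal degree}
$p$ is additive under the operations and $d$ has bidegree $(-1,0)$. These are
the minimal bicomplex algebras of \cite{Mur}. Their morphisms preserve
bidegrees. We place an algebra $H$ with trivial differential in horizontal
degree $0$. A \emph{horizontal resolution} of $H$ is a quasi-isomorphism
$P\to H$ from a projective bigraded algebra.

The \emph{level} of $(\nu;x_1,\dots,x_r)\in BP$ is the weight of $\nu$ plus the
horizontal degrees of all the $x_i$. Let $B_wP$ be the part of level $w$. For
instance,
\[B_0P=P_{0,*},\qquad B_1P=P_{1,*}\oplus sE(P_{0,*}).\]
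If $P$ is projective then so is each $B_wP$, by \eqref{schur}. We will use the
following count constantly.

\begin{remark}\label{count}
If $x$ has level $w$, then $\partial x$ has level $w-1$, and in each term of
\eqref{sweedler} the levels of $x_1,\dots,x_r$ add up to $w-1$.
\end{remark}

Given a morphism of bigraded algebras $\rho\colon P\to H$ and an $H$-module $M$
with trivial differential, let $C^{w,t}(P,M)$ consist of the maps $B_wP\to M$ of
degree $-w-t$, extended by zero to the other levels. By Remark \ref{count},
$\delta$ has bidegree $(1,0)$. We denote the cohomology by $H^{w,t}(P,M)$. (In
\cite[\S2]{Mur} the differential of $C^{*,t}$ is multiplied by $(-1)^t$, which
changes neither cocycles nor coboundaries.)

\begin{lemma}\label{resolutions}\leavevmode
\begin{enumerate}
\item Every bigraded algebra $Q$ receives a natural quasi-isomorphism
$\epsilon\colon TQ\to Q$ from a projective bigraded algebra $TQ$, functorial in
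$Q$.
\item A quasi-isomorphism $g\colon P'\to P$ of projective bigraded algebras over
$H$ induces isomorphisms $H^{w,t}(P,M)\cong H^{w,t}(P',M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $T^{-1}=0$. Obtain $T^n$ from $T^{n-1}$ by freely adjoining a
generator $e$ of bidegree $(n,q)$ for each pair formed by a cycle
$z\in T^{n-1}_{n-1,q}$ and an element $x\in Q_{n,q}$ with $\epsilon z=dx$. Set
$de=z$ and $\epsilon e=x$. The union $TQ$ is functorial, and it is projective by
\eqref{schur}. It agrees with $T^{n-1}$ in horizontal degrees $<n$, so every
such pair $(z,x)$ in $TQ$ has a generator. Hence $\epsilon$ is injective in
homology, and the pairs with $z=0$ show that it is surjective.

(2) Each row of $g$ is a quasi-isomorphism of bounded below complexes of
projectives, hence a homotopy equivalence. By \eqref{schur}, so is each row of
$\cC^{(n)}(g)$. Filter $C^{*,t}$ by the submodules of cochains vanishing in
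weights $<n$. This filtration is finite in each degree. Up to shifts and signs,
its quotients are the complexes $\prod_q\hom(\cC^{(n)}(P)_{*,q},M_{q-n-t})$,
with differential induced by $d$. So $g^*$ is a quasi-isomorphism on the
quotients, and therefore on $C^{*,t}$.
\end{proof}

\begin{definition}\label{derived}
The \emph{derived operadic cohomology} of $H$ with coefficients in $M$ is
\[\dH^{w,t}_{\cO}(H,M)=H^{w,t}(TH,M).\]
For any horizontal resolution $\rho\colon P\to H$, we identify it with
$H^{w,t}(P,M)$ by means of the quasi-isomorphisms
\[TH\xleftarrow{\;T\rho\;}TP\xrightarrow{\;\epsilon\;}P.\]
\end{definition}

These groups are functorial in both variables. By the naturality of $\epsilon$,
a morphism of horizontal resolutions covering $h\colon H'\to H$ induces $h^*$
under these identifications. The groups of \cite[\S2]{Mur} are likewise computed
on any horizontal resolution, compatibly with morphisms of resolutions, so they
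coincide with ours.

Let $\phi\colon\cP\to\cO$ be a weight-preserving morphism of operads satisfying
our assumptions. It induces a morphism between the Koszul dual cooperads, given
by $s\phi$ in weight $1$. This yields a natural map
$\phi_*\colon B^{\cP}P\to B^{\cO}P$ between the two bar constructions of an
$\cO$-algebra $P$, compatible with $\Delta$, $\partial$, and levels. A
horizontal resolution over $\cO$ is also one over $\cP$, and precomposition with
$\phi_*$ defines
\[\phi^*\colon\dH_{\cO}^{w,t}(H,M)\To\dH_{\cP}^{w,t}(H,M).\]

\section{The first obstruction}\label{sec:obstruction}

This section contains the substance of the proof. Fix an algebra $A$, a
projective bigraded algebra $P$, and a morphism $\rho\colon P\to H_*(A)$. We do
not require $\rho$ to be a resolution.

\begin{definition}
A \emph{lift} of $\rho$ is a degree $0$ map $f\colon BP\to A$ such that $f(x)$
is a cycle representing $\rho(x)$ for all $x\in B_0P$, and $\theta_f$ vanishes
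on $B_1P$.
\end{definition}

The curvature of a lift also vanishes on $B_0P$, where it equals $df$.

\begin{proposition}\label{obstruction}\leavevmode
\begin{enumerate}
\item Lifts exist. Moreover, any linear choice of representing cycles on $B_0P$
extends to a lift.
\item If $f$ is a lift, then $\theta_f$ sends $B_2P$ to cycles, and
$m_f(x)=[\theta_f(x)]$ defines a cocycle $m_f\in C^{2,-1}(P,H_*(A))$.
\item As $f$ runs over all lifts, the cocycles $m_f$ fill out exactly one
cohomology class
\[o(\rho)\in H^{2,-1}(P,H_*(A)).\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Representing cycles can be chosen linearly since $B_0P$ is projective. For
$x\in B_1P$, the equation $\theta_f(x)=0$ reads
\begin{equation}\label{levelone}
df(x)=
\begin{cases}
f(dx),&x\in P_{1,*},\\
f(\mu(x_1,\dots,x_r))-\mu(fx_1,\dots,fx_r),&x=(s\mu;x_1,\dots,x_r).
\end{cases}
\end{equation}
The right-hand side only involves $f$ on $B_0P$. It is a boundary because $\rho$
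is a morphism of algebras. As $B_1P$ is projective, \eqref{levelone} has a
linear solution. Extend it by zero to higher levels.

(2) Evaluate Lemma \ref{bianchi} on $B_2P$. By Remark \ref{count}, the last two
terms only involve $\theta_f$ in levels $\leq1$, where it vanishes. So
$d\theta_f=0$ on $B_2P$. Now evaluate it on $B_3P$. In a non-zero summand of
$f\star\theta_f$, the map $\theta_f$ is applied in level $2$ and $f$ in level
$0$, so all arguments are cycles. Passing to homology gives
$\rho\star m_f+m_f\partial=0$, that is, $\delta m_f=0$.

(3) First, we vary a lift $f$ without changing it on $B_0P$. Let $f'=f+e$, where
$e$ has degree $0$ and vanishes on $B_0P$. By \eqref{levelone}, $f'$ is a lift
if and only if $e$ sends $B_1P$ to cycles. In that case $e$ defines a cochain
$[e]\in C^{1,-1}(P,H_*(A))$, and by projectivity every such cochain arises. For
$x\in B_2P$, each term of \eqref{sweedler} has one entry of level $1$, and its
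other entries have level $0$. Hence
\[\theta_{f'}-\theta_f=de+f\star e-e\partial\quad\text{on }B_2P,
\qquad\text{so}\qquad m_{f'}-m_f=\delta[e].\]
Thus the lifts which agree with $f$ on $B_0P$ yield precisely the cocycles
cohomologous to $m_f$.

It remains to compare two arbitrary lifts $f$ and $f'$. Let $\Lambda$ be the
following unital differential graded model of the interval, where
$\abs{\tau}=0$. If $\Q\subset\kk$, it is the commutative algebra
$\kk[\tau,d\tau]$. In the non-symmetric case, it is the associative algebra with
basis $1,\tau,d\tau$ and products $\tau^2=\tau$, $\tau\,d\tau=d\tau$,
$d\tau\,\tau=(d\tau)^2=0$. Either way, the unit $\kk\to\Lambda$ is a chain
homotopy equivalence, and $A\otimes\Lambda$ is an $\cO$-algebra under the tensor
product operations. Setting $\tau=0$ or $\tau=1$, and $d\tau=0$, gives algebra
morphisms
\[\ev_0,\ev_1\colon A\otimes\Lambda\To A.\]
Both are retractions of $A\subset A\otimes\Lambda$, so they induce the same
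isomorphism in homology. We regard it as an identification.

By projectivity there is a degree $1$ map $h\colon B_0P\to A$ with $dh=f'-f$ on
$B_0P$. The cycles
\[g(x)=f(x)\otimes1+d(h(x)\otimes\tau),\qquad x\in B_0P,\]
represent $\rho(x)$. By (1), they extend to a lift
$g\colon BP\to A\otimes\Lambda$. Since $\theta_{\ev_ig}=\ev_i\theta_g$, both
$\ev_0g$ and $\ev_1g$ are lifts, and they have the same cocycle $m_g$. On $B_0P$
they agree with $f$ and $f'$, respectively. By the first step, $m_f$ and
$m_{f'}$ are both cohomologous to $m_g$.
\end{proof}

\begin{corollary}\label{natural}
Let $g\colon P'\to P$ be a morphism of projective bigraded algebras,
$h\colon A\to A'$ a morphism of algebras, and $\phi\colon\cP\to\cO$ as in
\S\ref{sec:cohomology}. Then
\[o(\rho g)=g^*o(\rho),\qquad o(h_*\rho)=h_*o(\rho),\qquad
o^{\cP}(\rho)=\phi^*o^{\cO}(\rho),\]
where a superscript indicates the operad.
\end{corollary}

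\begin{proof}
Let $f$ be a lift of $\rho$. By \eqref{curvature}, the maps $f\circ Bg$, $hf$,
and $f\phi_*$ have curvatures $\theta_f\circ Bg$, $h\theta_f$, and
$\theta_f\phi_*$. Hence they are lifts, and their cocycles give the three
formulas.
\end{proof}

\section{Derived universal Massey products}\label{sec:main}

We can now define the invariant without minimal models, and then check that
every minimal model computes it.

\begin{definition}\label{class}
The \emph{derived universal Massey product} of an algebra $A$ is
\[\gamma_A^{\cO}=o\bigl(\epsilon\colon TH_*(A)\to H_*(A)\bigr)
\in\dH^{2,-1}_{\cO}(H_*(A),H_*(A)).\]
\end{definition}

\begin{definition}[{\cite[\S3]{Mur}}]\label{minimal}
A \emph{minimal model} of $A$ is an $\infty$-morphism $f\colon(P,b)\leadsto A$
from a homotopy algebra on a projective bigraded module
$P=\bigoplus_{p\geq0}P_{p,*}$, subject to three conditions.
\begin{enumerate}
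\item The map $b$ does not raise horizontal degrees. We write $d_i$ and $\nu_i$
for the components of $b$ in weight $0$ and of $b(\nu;-)$, $\nu\in\cC$, which
lower the horizontal degree by $i$.
\item The component $d_0$ vanishes.
\item The map $\rho\colon(P,d_1)\to H_*(A)$, given by $x\mapsto[f(x)]$ on
$P_{0,*}$ and by zero elsewhere, is a quasi-isomorphism. In other words, $f$ is
an $E^2$-equivalence.
\end{enumerate}
The associated cochain $m$ \cite[Definition 4.1]{Mur} is defined on the level
$2$ part of $\cC(P)$ by
\begin{align*}
m(x)&=\rho\,d_2(x),&&x\in P_{2,*},\\
m(s\mu;x_1,\dots,x_r)&=\rho\,(s\mu)_1(x_1,\dots,x_r),&&\mu\in E(r),\\
m(s^2\Gamma;x_1,\dots,x_r)&=\rho\,(s^2\Gamma)_0(x_1,\dots,x_r),&&\Gamma\in R(r).
\end{align*}
\end{definition}

\begin{remark}\label{unpack}
By the first two conditions, $b=b_1+b_2+\cdots$, where $b_i$ lowers the level by
$i$. Here $b_1$ consists of $d_1$ and the $(s\mu)_0$, while $b_2$ consists of
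$d_2$, the $(s\mu)_1$, and the $(s^2\Gamma)_0$. In particular $m=\rho b_2$. The
leading term of $b\hat b=0$ is $b_1\hat b_1=0$, so $(P,b_1)$ is a bigraded
algebra. From now on $P$ denotes this algebra, whose bar differential is
$\partial=\hat b_1$. The $\infty$-morphism equation $b_A\tilde f=f\hat b$
becomes
\begin{equation}\label{model}
\theta_f=f\hat b_2+f\hat b_3+\cdots.
\end{equation}
The right-hand side vanishes in levels $0$ and $1$, as there are no negative
levels. So $f$ sends $P_{0,*}$ to cycles and satisfies \eqref{levelone}, which
shows that $\rho$ is a morphism of algebras. Thus $\rho$ is a horizontal
resolution, $f$ is a lift of $\rho$, and $m\in C^{2,-1}(P,H_*(A))$.
\end{remark}

The next statement contains \cite[Theorem 4.3]{Mur}, and shows that Definition
\ref{class} agrees with Muro's.

\begin{theorem}\label{main}
Let $A$ be a differential graded $\cO$-algebra.
\begin{enumerate}
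\item For every minimal model of $A$, the cochain $m$ is a cocycle.
\item Its class is $\gamma_A^{\cO}$, so it does not depend on the model. More
generally, $o(\rho)=\gamma_A^{\cO}$ for every horizontal resolution $\rho$ of
$H_*(A)$.
\item For every morphism $h\colon A\to A'$, the classes $\gamma_A^{\cO}$ and
$\gamma_{A'}^{\cO}$ have the same image in $\dH^{2,-1}_{\cO}(H_*(A),H_*(A'))$.
\item For every weight-preserving morphism $\phi\colon\cP\to\cO$ of operads
satisfying the standing assumptions, $\phi^*\gamma_A^{\cO}=\gamma_A^{\cP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The coderivation $\hat b_2$ sends $B_2P$ to $B_0P=P_{0,*}$, so it equals
$b_2$ there. Hence \eqref{model} gives $\theta_f=fb_2$ on $B_2P$, and
$m_f=\rho b_2=m$. By Proposition \ref{obstruction}, $m$ is a cocycle
representing $o(\rho)$.

(2) For any horizontal resolution $\rho\colon P\to H_*(A)$ we have
$\rho\epsilon=\epsilon\,T\rho$. By Corollary \ref{natural},
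\[\epsilon^*o(\rho)=o(\rho\epsilon)=o(\epsilon\,T\rho)=(T\rho)^*\gamma_A^{\cO}.\]
So $o(\rho)$ corresponds to $\gamma_A^{\cO}$ under the identification of
Definition \ref{derived}.

(3) By Corollary \ref{natural}, the two images are $o(h_*\epsilon)$ and
$o(\epsilon\,Th_*)$, and $h_*\epsilon=\epsilon\,Th_*$.

(4) A horizontal resolution $\rho$ over $\cO$ is also one over $\cP$. By (2) and
Corollary \ref{natural},
$\phi^*\gamma_A^{\cO}=\phi^*o^{\cO}(\rho)=o^{\cP}(\rho)=\gamma_A^{\cP}$.
\end{proof}

\begin{corollary}
The derived universal Massey product of a formal algebra vanishes.
\end{corollary}

\begin{proof}
By Theorem \ref{main} (3), the class is invariant under quasi-isomorphisms, so
we may assume that $A=H_*(A)$. Then a horizontal resolution $\rho\colon P\to A$,
extended by zero to $BP$, is a lift of itself with zero curvature.
\end{proof}

\begin{example}
Let $\cO$ be the initial operad, so that $A$ is a chain complex and $BP=P$. A
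lift gives maps $f_0\colon P_{0,q}\to Z_q(A)$ and $f_1\colon P_{1,q}\to A_{q+1}$
with $df_1=f_0d$, and $m_f=-[f_1d]$. Now $[f_1d]$ is the usual cocycle of the
extension
\[0\to H_{q+1}(A)\to A_{q+1}/dA_{q+2}\xrightarrow{\;d\;}Z_q(A)\to H_q(A)\to0.\]
So $\gamma_A^{\cO}$ is minus the family of classes of these extensions, as found
in \cite[\S5]{Mur}.
\end{example}

\section{Massey products}\label{sec:massey}

Finally, we recover the property that gives the class its name. Fix a horizontal
resolution $\rho\colon P\to H_*(A)$. Given $x_1,\dots,x_r\in H_*(A)$, choose
$u_i\in P_{0,*}$ with $\rho(u_i)=x_i$. Below, $y_i$ denotes a cycle representing
$x_i$. To each of the two kinds of Massey product we attach an element
$\xi\in B_2P$.

\emph{Torsion Massey products} \cite[\S6]{Mur}. Let $\mu\in E(r)$, and let
$c_i\in\kk$ satisfy $\sum_ic_i=0$ and $c_ix_i=0$. Put
$\beta_i=\abs{\mu}+\sum_{j<i}\abs{x_j}$. The Massey product is the set of
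classes of the cycles
\[\sum_i(-1)^{\beta_i}\mu(y_1,\dots,z_i,\dots,y_r),\qquad dz_i=c_iy_i.\]
Choose $v_i\in P_{1,*}$ with $dv_i=c_iu_i$, and put
\[\xi=\sum_i(-1)^{\beta_i}(s\mu;u_1,\dots,v_i,\dots,u_r).\]

\emph{Massey products of a relation} \cite[Definition 2.1]{MurA}. Let
$\Gamma=\sum(\mu'\circ_l\mu'')\cdot\sigma\in R(r)$. For $(s^2\Gamma;u_1,\dots,u_r)$,
the sum \eqref{sweedler} is
\[\sum(-1)^{\eta}(s\mu';u,\dots,(s\mu'';u,\dots,u),\dots,u).\]
Here and below, omitted subscripts run through
$\sigma^{-1}(1),\dots,\sigma^{-1}(r)$, and
\[\eta=\abs{\mu'}+(\abs{\mu''}+1)\sum_{i<l}\abs{x_{\sigma^{-1}(i)}}
+\sum_{i<j,\ \sigma(i)>\sigma(j)}\abs{x_i}\abs{x_j}.\]
Assume that $\mu''(x,\dots,x)=0$ in every summand. The Massey product is the set
of classes of the cycles
\[\sum(-1)^{\eta}\mu'(y,\dots,z,\dots,y),\qquad dz=\mu''(y,\dots,y).\]
For each summand choose $v\in P_{1,*}$ with $dv=\mu''(u,\dots,u)$, and put
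\[\xi=\sum(-1)^{\eta}(s\mu';u,\dots,v,\dots,u)-(s^2\Gamma;u_1,\dots,u_r).\]

\begin{proposition}\label{massey}
In both cases, $\partial\xi=de$ for some $e\in P_{2,*}$. For any such $e$ and
any cocycle $\varphi\in C^{2,-1}(P,H_*(A))$ representing $\gamma_A^{\cO}$, the
Massey product contains $\varphi(\xi-e)$.
\end{proposition}

\begin{proof}
The weight $1$ part of $\partial\xi$ vanishes. In the first case it is
$-(\sum_ic_i)(s\mu;u_1,\dots,u_r)$, and in the second its terms cancel in pairs
because $dv=\mu''(u,\dots,u)$. So $\partial\xi$ is a cycle in $P_{1,*}$, and $e$
exists since $\rho$ is a resolution.

By Proposition \ref{obstruction} (3) and Theorem \ref{main} (2), $\varphi=m_f$
for some lift $f$. Since $\partial(\xi-e)=0$ and $e$ has weight $0$, formula
\eqref{curvature} gives
\[\varphi(\xi-e)=\Bigl[\sum_{(\xi)}\mu(f\xi_1,\dots,f\xi_k)\Bigr].\]
This is the class of the defining cycle for the choices $y_i=f(u_i)$ and,
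respectively, $z_i=f(v_i)$ or $z=f(v)-f(s\mu'';u,\dots,u)$. These chains have
the required boundaries by \eqref{levelone}.
\end{proof}

In particular, if $\gamma_A^{\cO}=0$ then all these Massey products contain
zero. For torsion products and $\varphi=m$, Proposition \ref{massey} is the
formula of \cite[\S6]{Mur}.

\begin{remark}
For relations, the remarks in \cite[\S6]{Mur} evaluate $\varphi$ on
$(s^2\Gamma;u_1,\dots,u_r)$ alone. The other terms of $\xi-e$ are needed in
general. Consider the associative algebra $A$ over a field with basis $x,y$ in
degrees $0,1$ and trivial product and differential. Then $\gamma_A^{\cO}=0$ and
$\langle x,x,x\rangle=\{0\}$. Let $u\in P=TA$ be the generator over $x$, and
choose $\psi\in C^{1,-1}(P,A)$ with $\psi(s\mu;u^2,u)=y$ and
$\psi(s\mu;u,u^2)=0$, where $\mu$ is the product. For the associativity relation
$\Gamma$, the representative $\delta\psi$ takes the value $\pm y$ on
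$(s^2\Gamma;u,u,u)$.
\end{remark}

\end{document}
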